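# Compact subgroups on which the $p$-adic Weil representation is multiplicity free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maktouf and Torasso proved that, for $p\neq2$, the Weil representation of a $p$-adic symplectic group is multiplicity free on maximal compact subgroups and on elliptic maximal tori. We determine, for every $p$, all compact subgroups on which it has bounded multiplicities. We also determine, up to enlarging the centre, all Lie algebras of compact subgroups on which it is multiplicity free. This is the $p$-adic counterpart of the classification of Kac, Benson–Ratcliff and Leahy.

*Key words:* Weil representation, metaplectic group, compact subgroup, Gelfand pair, moment map. *MSC:* 22E50.

## 1. Introduction

The Weil representation underlies the theta correspondence and harmonic analysis on the Heisenberg group, and both subjects require its restriction to compact subgroups. Let $k$ be a finite extension of $\mathbb Q_p$, let $W$ be a symplectic $k$-space, and let $\omega$ be the Weil representation attached to a nontrivial character $\psi$ of $k$. We call a compact subgroup $H\subset Sp(W)$ *multiplicity free* if $\omega$ is multiplicity free on its inverse image in the metaplectic group. Bounded multiplicities are understood in the same way.

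For $p\ne2$, Maktouf and Torasso [MT1] showed that maximal compact subgroups and elliptic maximal tori are multiplicity free, and they described the constituents. Dutta and Prasad [DP] treated the symplectic groups of finite abelian groups of odd order. Building on Savin and Wood [SW], Takahashi [Ta] treated maximal compact and Iwahori subgroups for every $p$. Smaller tori are studied through the moment map in [MT2].

Over $\mathbb R$ the multiplicity-free connected compact subgroups are all known, by Carcano's criterion [Ca] and the lists of Kac [Ka], Benson–Ratcliff [BR] and Leahy [Le]. We obtain the corresponding classification over $p$-adic fields.

In Section 2 we define five families of linear Lie algebras, called *blocks*, and one family of *exceptional blocks*. Suppose that the Lie algebra $\mathfrak h$ of $H$ contains its centralizer. Theorem 2.4.1 then gives the following.

- The multiplicities of $H$ are bounded if and only if $\mathfrak h$ is a direct sum of blocks and exceptional blocks.
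- Some compact group with Lie algebra $\mathfrak h$ is multiplicity free if and only if $\mathfrak h$ is a direct sum of blocks. In that case every maximal compact subgroup of the normalizer of $\mathfrak h$ is multiplicity free.

The theorem also says exactly how much of the centre can be removed while the multiplicities stay bounded. The two multiplicity-one theorems of [MT1] are the simplest cases of the first family. The other blocks include dual pairs, division algebras of arbitrary degree, a form of $\mathfrak{spin}_7$, and modules glued along a quaternion algebra.

Bounded multiplicities force $\mathfrak h$ to be a form of one of Knop's multiplicity-free symplectic representations [Kn], with a moment map vanishing only at $0$. These conditions are not sufficient: the multiplicities of $Sp_4(\mathbb Z_p)\times O(3)$, with $O(3)$ compact, are unbounded (Proposition 5.1.1).

Several of our tools have known models. Multiplicity one comes from Gelfand's trick, with antisymplectic maps in the spirit of [MVW, Ch. 4]. Proposition 3.2.1 is a $p$-adic version of the orbit condition of [BJLR]. Volume formulas for the multiplicities of certain tori appear in [MT2]. Gluing along $\mathfrak{sl}_2$ occurs over $\mathbb C$ in [BR, Le, Kn].

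We do not describe the irreducible constituents. Nor do we decide, for a given Lie algebra, exactly which of its compact groups are multiplicity free.

## 2. The blocks

**2.1.** Composing the symplectic form with a suitable linear form $k\to\mathbb Q_p$ changes the Weil operators only by scalars. We therefore assume that $k=\mathbb Q_p$ and $\ker\psi=\mathbb Z_p$, and we write the form as $\langle\,,\rangle$.

A *pair* $(\mathfrak h,W)$ consists of a symplectic space and a $\mathbb Q_p$-subalgebra $\mathfrak h\subset\mathfrak{sp}(W)$. It is *saturated* if $\mathfrak h$ contains its centralizer. The direct sum of pairs is $(\bigoplus\mathfrak h_i,\perp W_i)$. A symplectic space over a finite extension $F$ is regarded as one over $\mathbb Q_p$ through any nonzero linear form on $F$.

We write $E$ for a quadratic extension of $F$, $D$ for the quaternion division algebra over $F$, and $D^0$ for its Lie algebra of pure quaternions. Our $\pm$-hermitian spaces are nondegenerate right spaces over $\mathbb D\in\{F,E,D\}$. An anisotropic space has dimension at most $4$ over $F$ and at most $2$ over $E$. Over $D$ the bound is $1$ for hermitian and $3$ for skew-hermitian spaces.

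A skew-hermitian $D$-space $M$ is symplectic for $\operatorname{trd}(\,,)$, and $D^0$ acts on it on the right with centralizer $\mathfrak u(M)$. If $M$ is a plane there are two cases [KMRT, §15]:

- $M=P\otimes D$ for a symplectic $F$-plane $P$, and $\mathfrak u(M)=\mathfrak{sl}(P)\oplus D^0$, with $D^0$ acting on the left;
- $M$ is anisotropic, and $\mathfrak u(M)$ is the algebra of pure quaternions over a quadratic extension of $F$.

**2.2.** A subalgebra $\mathfrak q\subset\mathfrak{sl}(P)$ is *elliptic* if it is an anisotropic Cartan subalgebra or equals $D_1^0$. Here $D_1$ is the quaternion division algebra over a subfield $F_1$ of index $2$ in $F$, embedded through $D_1\otimes_{F_1}F\simeq\operatorname{End}(P)$.

An *arm* over $D$ is one of the following spaces $M$, with commuting actions of $D^0$ and of a Lie algebra $\mathfrak r$.

- **(A1)** $M$ is skew-hermitian over $D$, $D^0$ acts on the right, and $\mathfrak r=\mathfrak u(M)$.
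- **(A2)** $M=(P_1\perp P_2)\otimes D$ for symplectic planes $P_i$, $D^0$ acts on the right, and
$$\mathfrak r=\mathfrak{sl}(P_1)\oplus\mathfrak{sl}(P_2)\oplus\big((F\oplus S)\otimes D^0\big).$$
Here $S$ is the space of self-adjoint maps exchanging $P_1$ and $P_2$. Its elements have scalar squares, and $\mathfrak r=\mathfrak{so}(S)\oplus\mathfrak{so}(D^0)\oplus(S\otimes D^0)$ is the nonsplit $\mathfrak{so}_7$ in its spin representation.
- **(A3)** $M=P\otimes D$, $D^0$ acts on the left, and $\mathfrak r=\mathfrak q\oplus D^0_{\rm right}$ with $\mathfrak q$ elliptic.
- **(A4)** $M$ is an anisotropic skew-hermitian plane over $D_1$ with $\mathfrak u(M)=D^0$, and $\mathfrak r=D_1^0$ acts on the right.

**2.3.** The *blocks* are the following pairs.

- **(B1)** $(\mathfrak u(V)+\mathfrak u(U),\operatorname{Hom}_{\mathbb D}(U,V))$, where $U,V$ are nonzero spaces of opposite signs, $U$ is anisotropic, and $\min(\dim U,\dim V)\le2$.
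- **(B2)** Let $\mathcal A$ be central simple over $F$ of degree $2n\ge6$, and let $E=F(\iota)\subset\mathcal A$, with $\bar\iota=-\iota$, have as centralizer a division algebra $\Delta$. Take $W=\{w\in\mathcal A:w\iota=-\iota w\}$ with the form $\operatorname{trd}(\iota ww')$, and $\mathfrak h=\Delta/F$ acting by commutators.
- **(B3)** $(\mathfrak r\oplus D^0,M)$ and $(\mathfrak r\oplus Fi,M)$, for an arm $M$ and $0\ne i\in D^0$.
- **(B4)** $(\mathfrak r_1\oplus D^0\oplus\mathfrak r_2,\ M_1\perp M_2)$, for two arms over $D$, with $D^0$ acting diagonally.
- **(B5)** $(D^0\oplus\mathfrak u(U)\oplus D^0,\ U\perp U)$, where $U$ is anisotropic skew-hermitian of dimension $3$ and $\mathfrak u(U)$ acts diagonally.

The *exceptional blocks* are the pairs $(\mathfrak q\oplus\mathfrak{so}(U),P\otimes U)$, with $\mathfrak q$ elliptic and $U$ an anisotropic ternary quadratic space.

Extending scalars shows that all these pairs are saturated. Their centres are anisotropic. We call the centre of a block *superfluous* if the block is isomorphic to a block (B1) in which either

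- (a) $\mathbb D=D$ and $U$ is a skew-hermitian line, or
- (b) $\mathbb D=E$, $\dim U<\dim V$, and $V$ has no totally isotropic subspace of codimension $\dim U$.

**2.4.** We can now state the classification.

**Theorem 2.4.1.** *Let $p$ be any prime. Let $H\subset Sp(W)$ be compact with Lie algebra $\mathfrak h$, let $\mathfrak c$ be the centralizer of $\mathfrak h$ in $\mathfrak{sp}(W)$, and put $\mathfrak h^+=\mathfrak h+\mathfrak c$.*

*(i) The multiplicities of $H$ are bounded if and only if $(\mathfrak h^+,W)$ is a direct sum of blocks and exceptional blocks and $\mathfrak h^+=\mathfrak h+\mathfrak c_0$, where $\mathfrak c_0$ is the sum of the superfluous centres.*

*(ii) If $H$ is multiplicity free, no exceptional block occurs.*

*(iii) Conversely, let $(\mathfrak h,W)$ be a direct sum of blocks. Let $G\subset Sp(W)$ consist of the elements that normalize $\mathfrak h$ and centralize its centre. Then $G$ has Lie algebra $\mathfrak h$, and the stabilizer $G_x$ of any point $x$ of the building of $[\mathfrak h,\mathfrak h]$ is multiplicity free. In particular, so is every maximal compact subgroup of $G$.*

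**Remarks.** (1) If the blocks are defined over a field $k$, all maps constructed in Section 4 are $k$-linear. Hence (iii) also holds for the group of $k$-linear elements of $G$. Taking (B1) with $U$ a quadratic line gives the maximal compact subgroups of $Sp_k(W)$. Sums of blocks (B1) with $\mathbb D=E$ and $\dim U=\dim V=1$ give the elliptic maximal tori.

(2) For (B1) with $\mathbb D\ne D$, the proof applies to $K\times U(U)$ for each maximal compact subgroup $K\subset U(V)$. Thus every theta lift from a compact $O(2)$ or $U(2)$ is multiplicity free on every maximal compact subgroup.

## 3. Multiplicities and the moment map

**3.1.** The Schrödinger operators satisfy
$$\rho(w)\rho(w')=\psi(\tfrac12\langle w,w'\rangle)\rho(w+w'),\qquad \omega(g)\rho(w)\omega(g)^{-1}=\rho(gw).$$
The moment map $\mu:W\to\mathfrak h^*$ is $\mu(w)(X)=\frac12\langle Xw,w\rangle$. We identify reductive algebras with their duals.

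The operators $\rho(f)$, for $f\in C_c^\infty(W)$, are dense in the compact operators. By averaging, those with $f$ invariant under $H$ are dense in the compact operators commuting with $H$. In particular, compact groups with the same orbits have the same multiplicities.

**Lemma 3.1.1.** *If an antisymplectic map $\tau$ satisfies $\tau w\in Hw$ for a dense set of $w$, then $H$ is multiplicity free.*

*Proof.* The map $f\mapsto f\circ\tau$ reverses twisted convolution and fixes the invariant functions. These therefore commute. ∎

**3.2.** Let $B$ be an $H$-stable lattice with $\psi(\frac12\langle B,B\rangle)=1$, and let $B^*$ be its dual for $\psi\langle\,,\rangle$. Let $\Pi$ be the projector onto the vectors fixed by $\rho(B)$. It commutes with $H$, and the space of $\omega$ is the orthogonal sum of the $\rho(w)\operatorname{Im}\Pi$ for $w\in W/B^*$. The operators $\rho(a)$, $a\in B^*$, act irreducibly on $\operatorname{Im}\Pi$, and
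$$\operatorname{tr}(\rho(a)\Pi)=\operatorname{vol}(B^*)\,1_B(a).\tag{3.1}$$

**Proposition 3.2.1.** *If $H$ is multiplicity free and $\mu(w)=\mu(w')$, then $w'\in Hw$.*

*Proof.* Put $d=w'-w$ and $m=(w+w')/2$. Equality of moments gives $\langle Xw,Yw\rangle=\langle Xw',Yw'\rangle$ for $X,Y\in\mathfrak h$. So $\langle Xd,Ym\rangle$ is symmetric in $X,Y$. Hence $\langle Xw',Xw\rangle=\langle Xd,Xm\rangle$ is a quadratic function of $Xd$. Choose $B$ so small that this function takes values in $2\mathbb Z_p$ on $B\cap\mathfrak hd$.

For large $t\in\mathbb Q_p$ put $T=\rho(tw')\Pi\rho(-tw)$. For $g\in H$ put $a=t(gw-w)$ and $a'=t(gw'-w')$. By (3.1), the Hilbert–Schmidt product of $\omega(g)T\omega(g)^{-1}$ with $T$ vanishes unless $a\in B^*$ and $a'-a\in B$. In that case it equals
$$\operatorname{vol}(B^*)\,\psi\big(\tfrac12(t^2\langle gw',w'\rangle-t^2\langle gw,w\rangle-\langle a',a\rangle)\big).$$
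Such a $g$ has the form $\exp(X)g_0$, where $g_0$ fixes $w$ and $w'$ and $X=O(1/t)$. Since $\langle X^2w,w\rangle=0$, we have $\langle gw,w\rangle=\langle Xw,w\rangle+O(t^{-3})$, and likewise for $w'$. Also $tXd\in B$ and $\langle a',a\rangle=t^2\langle Xw',Xw\rangle+O(1/t)$. So the value of $\psi$ is $1$.

The $H$-average of $T$ is therefore nonzero. It intertwines the subrepresentations generated by $\rho(tw)\operatorname{Im}\Pi$ and $\rho(tw')\operatorname{Im}\Pi$. If $Hw\ne Hw'$, these are orthogonal for large $t$, a contradiction. ∎

**3.3.** Let $\mathfrak l\subset\mathfrak h$ be $p^N$ times a lattice, with $N$ large, and put $J=\exp\mathfrak l\subset H$. Let $\Lambda\subset\mathfrak h^*$ be the lattice dual to $2\mathfrak l$.

We use the orbit method in the following form ([Ho]; for $p=2$, see [JZ] and [BS, §2]). Each irreducible character of $J$ is, on $\exp2\mathfrak l$, a positive multiple of $\sum_{\xi\in\Omega}\psi(\xi(\log g))$ for one $J$-orbit $\Omega\subset\mathfrak h^*/\Lambda$. Since $\exp2\mathfrak l$ has finite index, this multiple is $\asymp|\Omega|^{-1/2}$, and boundedly many characters belong to each $\Omega$.

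Write $d(\xi)=|\Omega|^{1/2}$ for $\xi\in\Omega$. The element $\exp X$ fixes $\xi+\Lambda$ exactly when $\operatorname{ad}^*(X)\xi\in\Lambda$. Hence $d(\xi)$ is comparable to the maximum of $1$ and the absolute values of the principal Pfaffians of $\xi([\,,])$ in a fixed basis.

**Proposition 3.3.1.** *Let $\mathcal U$ be a $J$-stable union of cosets of $B^*$. In $\bigoplus_{w\in\mathcal U/B^*}\rho(w)\operatorname{Im}\Pi$, the total multiplicity of the characters belonging to the orbit of $\xi$ is*
$$\asymp d(\xi)\operatorname{vol}\big(\mathcal U\cap\mu^{-1}(\xi+\Lambda)\big),$$
*with constants independent of $\xi$ and $\mathcal U$.*

*Proof.* We may assume $\mathcal U$ compact. Normalize $\omega|_J$ to be trivial on $\operatorname{Im}\Pi$. By (3.1), the trace of $g=\exp X$ is
$$\operatorname{vol}(B^*)\sum_{w\in\mathcal U/B^*}\psi(\tfrac12\langle gw,w\rangle)\,1_B(gw-w).$$
We have $gw-w\in B$ exactly when $Xw\in B$, and then $\psi(\frac12\langle gw,w\rangle)=\psi(\mu(w)(X))$. Integrating over each coset shows that the trace equals $\int_{\mathcal U}\psi(\mu(w)(X))\,dw$. Now compare Fourier coefficients on $2\mathfrak l$. ∎

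**3.4.** Boundedness of multiplicities depends only on the pair $(\mathfrak h,W)$, which we then call *bounded*. It passes to larger Lie algebras. It also passes to $\mathfrak h$-stable symplectic subspaces, because $\omega$ is a tensor product over orthogonal summands.

**Corollary 3.4.1.** *Let $(\mathfrak h,W)$ be bounded.*

*(i) The number of $J$-orbits meeting a fibre of $\mu$ is bounded.*

*(ii) We have $\mu(w)\ne0$ for $w\ne0$. Hence $W$ has no nonzero totally isotropic submodule, it is semisimple, and $\mathfrak h$ is reductive.*

*(iii) The pair is coisotropic: $(\mathfrak hw)^\perp\subset\mathfrak hw$ for generic $w$. In particular $\mathfrak c$ is abelian, and $(\mathfrak h^+,W)$ is bounded and saturated.*

*Proof.* Suppose $w_1,\dots,w_n$ have the same moment and lie in distinct orbits. For large $t$ the sets $Jtw_i+B^*$ are disjoint. By Proposition 3.3.1, each contributes a character belonging to the orbit of $\mu(tw_1)$. This gives (i).

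If $\mu(w)=0$, the line through $w$ lies in one fibre, which gives (ii).

At a generic $w$ the fibre is smooth with tangent space $(\mathfrak hw)^\perp$, and by (i) it lies in $Jw$ near $w$. So the pair is coisotropic, and invariant functions Poisson commute. Applied to the quadratic invariants, this says that $\mathfrak c$ is abelian. ∎

## 4. Restriction of the Weil representation to a maximal compact subgroup

**4.1.** We prove Theorem 2.4.1(iii). Since $\mathfrak h$ is saturated with anisotropic centre, $G$ has Lie algebra $\mathfrak h$ and the groups $G_x$ are compact. Every compact subgroup fixes some $x$.

Fix $x$. A *reversal* is an antisymplectic map that normalizes $\mathfrak h$, acts by $-1$ on its centre, and fixes $x$. The product of two reversals lies in $G_x$. By Lemma 3.1.1, it suffices to show that each $w$ in a dense set is fixed by a reversal. We may do this one block at a time.

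**4.2.** Let $V$ be $\varepsilon$-hermitian. For $t=\varepsilon\bar t$ put $[t]=\min\{|y|:y+\varepsilon\bar y=t\}$.

By [BT, §2], a point of the building of $U(V)$ is a norm $\alpha$ split by a Witt decomposition $V=\bigoplus(e_i\mathbb D+f_i\mathbb D)\perp V_0$, where $(e_i,f_i)=1$ and $V_0$ is anisotropic, such that
$$\alpha(e_i)\alpha(f_i)=1,\qquad\alpha(v)^2=[(v,v)]\quad(v\in V_0).$$
It satisfies $|(v,v')|\le\alpha(v)\alpha(v')$ and $[(v,v)]\le\alpha(v)^2$. A similitude fixes the point if it multiplies $\alpha$ by a constant. Let $\alpha^*\le\alpha$ be the dual norm.

**Lemma 4.2.1.** *Assume $V$ is not quadratic. Let $f:X\to X'$ be an isometry between subspaces of $V$ that preserves $\alpha^*$. If $V$ is skew-hermitian over $D$, assume $\dim X=1$. Then $f$ extends to an element of $U(V)$ preserving $\alpha$.*

*Proof.* We use First's theorem [Fi]: over a semiperfect ring, an isometry between direct summands of a unimodular quadratic space extends to the whole space. This does not require $2$ to be invertible.

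Call a norm *even* if it is self-dual and $[(v,v)]\le\alpha(v)^2$ for all $v$. For an even norm the conclusion holds with no condition on $X$. Indeed, the order $\mathcal O$ of norm-nonincreasing endomorphisms is semiperfect and stable under adjoints. Write the Gram matrix in a splitting basis as $T+\varepsilon\,{}^t\bar T$, with $T$ triangular and bounded by the norm. This gives $a\in\mathcal O$ with $a+a^*=1$. Thus $\mathcal O$, with the form $y^*z$, is a unimodular quadratic space for the maximal form parameter. Composition with $f$ is an isometry between the summands $\{y:yV\subset X\}$ and $\{y:yV\subset X'\}$. Its extension is left multiplication by the required element.

Our $\alpha$ is even if $V_0=0$. It is also even if $V_0$ is a plane over $E$. In that case $V_0=D$, with a form proportional to $\operatorname{pr}_E(\bar vv')$, and a unit $y$ of reduced trace $1$ gives $|(v,vy)|\ge\alpha(v)\alpha(vy)$.

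In the remaining cases $X$ or $V_0$ is a line. Let $\ell(v)$ and $\ell'(v)$ be the $V_0$-components of $v$ and $fv$. Comparing hyperbolic components gives
$$[(\ell v,\ell v)-(\ell'v,\ell'v)]\le\alpha^*(v)^2.$$
We claim that, after composing $f$ with an element of $U(V_0)$,
$$\alpha(\ell v-\ell'v)\le\alpha^*(v)\qquad(v\in X).\tag{4.1}$$
On $\ker\ell$ this is automatic. Choose $m\in X$ maximizing $\alpha(\ell m)/\alpha^*(m)$. If $\ell\ne0$, the decomposition $X=m\mathbb D\oplus\ker\ell$ splits $\alpha^*$, so it suffices to treat $m$.

Put $r=\alpha^*(m)$ and $d=\ell m-\ell'm$, and suppose $\alpha(d)>r$. Write $(\ell m,\ell m)-(\ell'm,\ell'm)=y+\varepsilon\bar y$ with $|y|\le r^2$. Then $c=(d,\ell m)-y$ satisfies $c+\varepsilon\bar c=(d,d)$. Hence $|c|\ge\alpha(d)^2$, and $s(v)=v-dc^{-1}(d,v)$ is an isometry of $V_0$. The vector $s\ell m-\ell'm=-dc^{-1}y$ has norm less than $r$. This proves (4.1).

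We now have $\alpha(fv-v)\le\alpha^*(v)$ on $X$. Let $V^-$ be $V$ with the opposite form, and give $V\perp V^-$ the norm
$$(v,v')\mapsto\max\big(\alpha^*(v),\alpha(v-v')\big).$$
In the coordinates $v$ and $d=v-v'$ the form is $(v_1,d_2)+(d_1,v_2)-(d_1,d_2)$, which shows that this norm is even. The map $f\oplus1$ on $X\oplus V^-$ preserves it, and so extends by the first part. The extension preserves $V$, on which the norm is $\alpha$. ∎

**4.3.** We first treat dual pairs.

**Proposition 4.3.1.** *In a block (B1), every $w$ of maximal rank is fixed by a reversal.*

*Proof.* Let $\alpha$ be the norm of $x$. The space $V$ has the following maps $g_0$, each multiplying $\alpha$ by a constant.

- Over $F$, negating the $f_i$ gives a similitude of multiplier $-1$.
- Over $E$, take $V$ skew-hermitian, and conjugate the coordinates in a splitting basis whose Gram entries have trace zero. Then $(g_0v,g_0v')=-\overline{(v,v')}$.
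- Over $D$, every multiplier occurs. On hyperbolic planes and hermitian lines, multiply the basis vectors by a quaternion of the required norm. On a skew-hermitian line with Gram entry $i$, use a quaternion commuting or anticommuting with $i$.

The space $X=(\ker w)^\perp\subset U$ has dimension at most $2$. It carries the form $a$ of $U$, the form $b=(w\,\cdot,w\,\cdot)$, the canonical norm $\alpha_U$ of the anisotropic space $U$, and the norm $N=\alpha^*\circ w$. Two norms have a common splitting basis. Therefore
$$N=\max\big(c_1\alpha_U,\ c_2\operatorname{dist}_{\alpha_U}(\,\cdot\,,u_1\mathbb D)\big)$$
for some $u_1$ and some constants $c_i$. A similitude of $a$ preserving $u_1\mathbb D$ thus multiplies $N$ and $\alpha_U$ by the same constant.

Complete $u_1$ to an $a$-orthogonal basis $u_1,u_2$, omitting $u_2$ if $X$ is a line. Define $\sigma:X\to X$ as follows.

- Over $F$, let $\sigma=\operatorname{diag}(1,-1)$.
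- Over $E$, rescale $u_2$ so that $b_{12}$ has trace zero, and let $\sigma$ conjugate the coordinates.
- Over $D$, rescale $u_2$ so that $b_{12}\in F$. One of $a,b$ is skew-hermitian. Choose $0\ne j\in D^0$ anticommuting with its diagonal entries; this imposes at most two linear conditions on $j$. Put $\sigma u_1=u_1j$ and $\sigma u_2=\pm u_2j$, with the sign $+$ if $b$ is hermitian and $-$ otherwise.

In each case $\sigma$ multiplies $a$ by some $\lambda$, multiplies $b$ by $-\lambda$, and multiplies $N$ by $|\lambda|^{1/2}$. Over $E$ it also conjugates the values of the forms.

Extend $\sigma$ to a similitude $g'$ of $U$. Choose $g_0$ with multiplier $-\lambda$ and apply Lemma 4.2.1 to $g_0^{-1}w\sigma w^{-1}$ on $w(X)$. This extends $w\sigma w^{-1}$ to a similitude $g$ of $V$ fixing $x$. The map $w'\mapsto gw'g'^{-1}$ is a reversal fixing $w$. ∎

**4.4.** For arms we need some freedom in the choice of the reversal.

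**Proposition 4.4.1.** *Let $w\ne0$ lie in an arm, and let $b\in D^0$ be its $D^0$-moment. For every nonzero $j\in D^0$ anticommuting with $b$, some reversal of $(\mathfrak r\oplus D^0,M)$ fixes $w$ and induces $\operatorname{Ad}j$ on $D^0$.*

*Proof.* For (A1), this is the preceding construction with $U$ a hermitian line.

Consider (A2), with symplectic bases $e_i,f_i$ of $P_i$. We may assume $x$ lies in the apartment of the diagonal torus, so that it defines a norm $\alpha$ split by these bases. A root element of $\mathfrak r$ fixes $x$ exactly when it preserves $\alpha$, because both conditions define the half-apartment bounded by the wall of its associated reflection.

After applying the Weyl group, write
$$w=w_0d,\qquad w_0=e_1+e_2y_2+f_2y_3+f_1y_4,\qquad\alpha(w_0)=\alpha(e_1).$$
Using a root element of $SL(P_2)$ that fixes $x$, and relabelling $e_2,f_2$ if necessary, arrange that $\operatorname{trd}y_3=0$. Put $j'=djd^{-1}$, and let $s$ fix the $e_i$ and negate the $f_i$. The map
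$$v\otimes z\mapsto sv\otimes j'zj^{-1}$$
is a reversal inducing $\operatorname{Ad}j$. It sends $w$ to $w_0'd$, where $w_0'$ has the same shape and norm as $w_0$, and $(w_0',w_0')=(w_0,w_0)$. Moreover $y_2'-y_2$ and $y_3'-y_3$ are pure.

Two root elements coming from $S\otimes D^0$ and fixing $x$ make $y_2'=y_2$ and $y_3'=y_3$. Equality of the values of the form then gives $y_4'-y_4\in F$, and a root element of $SL(P_1)$ fixing $x$ removes this difference. The composite is the required reversal.

In (A3) and (A4), $M$ is a skew-hermitian plane, and the $\mathfrak u(M)$-moment of $w$ is $ww^*:v\mapsto w(w,v)$. We first find an automorphism $\gamma$ of $\mathfrak u(M)$ that negates it. In (A4) take $\gamma=\operatorname{Ad}j$. In (A3) the moment is $(X,b)\in\mathfrak{sl}(P)\oplus D^0$. Choose $0\ne s\in\mathfrak{sl}(P)$ anticommuting with $X$, such that $s$ anticommutes with $\mathfrak q$ in the Cartan case and $s\in D_1^0$ otherwise. Each choice imposes two linear conditions on a three-dimensional space, and $s$ is invertible. Take $\gamma=(\operatorname{Ad}s,\operatorname{Ad}j)$.

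Being geometrically inner, $\gamma$ is induced by a similitude $g$ of $M$, of multiplier $\lambda$, say. From $(gw)(gw)^*=-\lambda ww^*$ we get $gw=wd$ with $d\bar d=-\lambda$. The map $v\mapsto gvd^{-1}$ is the required reversal. ∎

**4.5.** We can now treat the remaining blocks. For (B3), choose $j$ anticommuting with $b$ and $i$. For (B4), choose $j$ anticommuting with the two moments $b_1,b_2$.

In (B2), $W$ is a line over $\Delta$ containing an invertible element, so each $w\neq0$ is invertible. Conjugation by $w$ fixes $w$ and negates $\iota$, so it is a reversal.

In (B5), let $w=(u_1,u_2)$ with $u_1,u_2$ independent. Choose $d\in D^\times$ with $(u_1,u_2d)\in F$, and choose $j$ anticommuting with $(u_1,u_1)$ and $(u_2d,u_2d)$. The map $u_1\mapsto u_1j$, $u_2d\mapsto-u_2dj$ extends to a similitude $g$ of multiplier $-j\bar j$. Then
$$(v_1,v_2)\mapsto(gv_1j^{-1},\,-gv_2dj^{-1}d^{-1})$$
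is a reversal fixing $w$. This proves Theorem 2.4.1(iii).

## 5. Pairs that are not multiplicity free

In this section $O(1)$ denotes a fixed ball, and scalars are also written for their normalized absolute values.

**5.1.** The dimension condition in (B1) is sharp.

**Proposition 5.1.1.** *If $U$ is anisotropic and $\dim U,\dim V\ge3$, the pair $(\mathfrak u(V)+\mathfrak u(U),\operatorname{Hom}(V,U))$ is not bounded.*

*Proof.* Put $m=\dim V$ and $n=\dim U$. Either $\mathbb D=F$, $V$ is symplectic and $n\in\{3,4\}$; or $\mathbb D=D$, $V$ is hermitian and $n=3$.

Over $F$, take two orthogonal hyperbolic pairs $e_i,f_i$ in $V$. Over $D$, take a hyperbolic pair $e_1,f_1$ and an anisotropic vector $e_2$ orthogonal to it. Complete these by a basis of their orthogonal complement. The moment of $w$ is $(Q,b)$, where $Q$ is the Gram matrix of the images of the basis and $b=ww^*\in\mathfrak u(U)$.

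Fix orthogonal nonzero $u_1,u_2\in U$, and let $R$ be large. Take $t_2\gg R$ over $F$ and $t_2^2=R$ over $D$, and then take $t_1$ sufficiently large. Let $Q_0$ have the entries $t_i^2(u_i,u_i)$ at $(e_i,e_i)$ and zeros elsewhere. Let $Y$ be the set of $w$ such that:

- $Q(w)\in Q_0+O(1)$;
- $w(e_i)/t_i$ is near $u_i$;
- $t_iw(f_i)/R$ is near a fixed vector $\zeta_i$ orthogonal to $u_1,\dots,u_i$;
- the other basis vectors have images in $O(1)$.

Choose the images one after another. Each Gram condition with $w(e_i)$ confines one further component to $O(1/t_i)$. The volumes available are, up to constants, as follows.

| vector | over $F$ | over $D$ |
|---|---|---|
| $e_1$ | $t_1^{n-2}$ | $t_1^{6}$ |
| $e_2$ | $t_1^{-1}t_2^{n-3}$ | $t_1^{-4}t_2^{2}$ |
| $f_1$ | $t_1^{-1}(R/t_1)^{n-1}$ | $t_1^{-4}(R/t_1)^8$ |
| $f_2$ | $(t_1t_2)^{-1}(R/t_2)^{n-2}$ | absent |
| each other vector | $(t_1t_2)^{-1}$ | $(t_1t_2)^{-4}$ |

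The remaining Gram conditions hold automatically.

Write $Q_0=t_1^2Q_1+t_2^2Q_2$. Let $a_1$ be the dimension of the orbit of $Q_1$ under $U(V)$, and $a_2$ that of $Q_2$ under $U(\{e_1,f_1\}^\perp)$. Then $(a_1,a_2)=(m,m-2)$ over $F$, and $(a_1,a_2)=(4m-2,4m-10)$ over $D$. On the sum of complements to the two stabilizers, the Pfaffian of $Q_0([\,,])$ has leading term $c\,t_1^{a_1}t_2^{a_2}$ in $t_1$, with $c\ne0$. Hence
$$d(Q_0)\operatorname{vol}Y\gtrsim R^\kappa,$$
where $\kappa=3,5,10$ according as $\mathfrak u(U)$ is a form of $\mathfrak{so}_3,\mathfrak{so}_4,\mathfrak{so}_6$.

On $Y$, the element $b/R$ is near $u_1\wedge\zeta_1+u_2\wedge\zeta_2$ over $F$. Over $D$ it is near $u_1\zeta_1^*+\zeta_1u_1^*+c'u_2u_2^*$, with $c'\ne0$. For generic $\zeta_i$ these are regular: over the algebraic closure they include sums of rotations, with generic angles, in a maximal family of orthogonal planes.

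Let $e$ and $r$ be the dimension and rank of $\mathfrak u(U)$. On $Y$ we then have $d(b)\gtrsim R^{(e-r)/2}$, and $b$ lies in $O(R^e)$ cosets of $O(1)$. By Proposition 3.3.1, some multiplicity is $\gtrsim R^{\kappa-(e+r)/2}$. Since $(e+r)/2=2,4,9$, this is $\gtrsim R$. ∎

**5.2.** The exceptional blocks lie between the two behaviours.

**Proposition 5.2.1.** *Exceptional blocks are bounded. If $(\mathfrak h,W)$ has an exceptional block as a direct summand, no compact group with Lie algebra $\mathfrak h$ is multiplicity free.*

*Proof.* For $w\in P\otimes U$, let $X\in\mathfrak{sl}(P)$ and $b\in\mathfrak{so}(U)\simeq D^0$ be its moments. Its $\mathfrak q$-moment is the orthogonal projection $\eta=\operatorname{pr}X$, and $b^2$ is proportional to $\det X$.

The map $w\mapsto X$ sends Haar measure to a measure of bounded density. Indeed, $GL(P)$ scales both Haar measures by $|\det|^3$ and has finitely many open orbits on binary forms.

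Put $R=\max(1,\|b\|)\asymp d(b)$. The $SO(U)$-orbit of $b$ meets $\asymp R^2$ cosets of $O(1)$. By Proposition 3.3.1, boundedness follows from the uniform estimate
$$\operatorname{vol}\{X:\operatorname{pr}X\in\eta+O(1),\ \det X\in c+O(R)\}\lesssim R/d(\eta).$$
An anisotropic binary form sends Haar measure to a measure of bounded density. In the Cartan case $d(\eta)=1$, and we apply this fact to $\mathfrak q^\perp$.

If $\mathfrak q=D_1^0$, write $F=F_1(\sqrt\delta)$ and $X=x+\sqrt\delta\,y$ with $x,y\in D_1^0$. Decompose $y$ along $x$ and $x^\perp$. For fixed $x$, the map $y\mapsto\det X$ then has density $\lesssim\|x\|^{-1}$, with the absolute value of $F_1$. Integration over $x\in\eta+O(1)$ gives the estimate, since $d(\eta)\asymp\max(1,\|\eta\|)$.

For the second assertion, choose $i\in\mathfrak q$ such that $F(i)$ is a field and the quadratic field $K$ generated by $i$ has a norm outside $F^{\times2}$. Here $K=F(i)$ in the Cartan case, where any $i\ne0$ works. Otherwise $K=F_1(i)$. Among the at least three quadratic extensions of $F_1$, we need only avoid $F$ and at most one whose norms all lie in $F^{\times2}$.

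The space $U$ contains a plane similar to the norm form of $F(i)$. So the values of $X$ include an open set meeting $F^\times i$. Choose $X$ near $\lambda i$, with $\operatorname{pr}(\lambda i)\ne0$, such that $X$ does not commute with $\eta$ and $b^2$ generates $F$ over $\mathbb Q_p$. Then $F(X)\simeq F(i)$, and we may replace $K$ by the isomorphic field generated by $\eta$.

Take $z\in K^\times$ with $\det z\notin F^{\times2}$, and $y\in F(X)^\times$ with $\det y=\det z$. The vector $w'=(zy^{-1}\otimes1)w$ has the same moment $(\eta,b)$ as $w$, and $X(w')=zXz^{-1}$.

Suppose an element normalizing $\mathfrak h$ sends $w$ to $w'$. It preserves the block and fixes $\eta$ and $b$. Since it fixes $b^2$, it is $F$-linear on $\mathfrak{so}(U)$. It therefore acts as $g\otimes g'$, with $g'\in SO(U)$ and $g\in SL(P)$. As $g$ normalizes $\mathfrak q$ and fixes $\eta$, it lies in $F^\times K^\times$. Also $g^{-1}z$ commutes with $X$, so it is scalar. This makes $\det z$ a square, a contradiction. Proposition 3.2.1 completes the proof. ∎

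## 6. Classification of the bounded saturated pairs

**6.1.** Let $(\mathfrak h,W)$ be bounded and saturated. We show that it is a direct sum of blocks and exceptional blocks.

Let $C$ be an algebraic closure of $\mathbb Q_p$. A *factor* is a simple ideal of $\mathfrak h_C$. By saturation, $W_C$ has no repeated irreducible constituent. It is thus canonically an orthogonal sum of *summands*, each either irreducible symplectic or of the form $T(R)=R\oplus R^*$ with $R\not\simeq R^*$ irreducible. The centre of $\mathfrak h_C$ is the direct sum of one line for each $T(R)$.

A summand descends to a symplectic space $M$ over its field of definition $F$. The space $W$ is the orthogonal sum of these $M$, one for each Galois orbit. Let $\mathfrak h_M$ be the $F$-span of the image of $\mathfrak h$ in $\mathfrak{sp}(M)$. The pair $(\mathfrak h_M,M)$ is again bounded and saturated.

We use the classification of simple $p$-adic Lie algebras [Ti1]. In particular, the anisotropic ones are the $\mathfrak{sl}_1(\Delta)$ with $\Delta$ a division algebra.

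**6.2.** Let $\mathfrak g$ be an isotropic simple ideal of $\mathfrak h$, with centroid $F$.

**Lemma 6.2.1.** *We have $\mathfrak gW=\operatorname{Hom}_{\mathbb D}(U,V)$, with $U$ anisotropic and $V$ isotropic, and the centralizer of $\mathfrak g$ in $\mathfrak{sp}(\mathfrak gW)$ is $\mathfrak u(U)$. Either $\mathfrak g=\mathfrak{su}(V)$, or $(\mathfrak g,V)$ is the arm (A2).*

*Proof.* Fix a maximal split torus, and let $\theta$ be the highest relative root. If $w\ne0$ has weight $\lambda\ne0$, then $\mu(w)\ne0$ has weight $2\lambda$, so $2\lambda$ is a root. The eigenvalues of $\theta^\vee$ on $W$ are integers, so they lie in $\{0,\pm1\}$, and $\theta/2$ is a weight.

Hence an irreducible constituent $R$ of $(\mathfrak gW)_C$ under $\mathfrak g_C$ is nontrivial on only one factor, and its highest weight takes the value $1$ on $\theta^\vee$. Thus $\mathfrak gW$ is a symplectic $F$-space, and we now extend scalars from $F$.

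Since $\theta/2$ is integral, the relative root system has type $C_n$ or $BC_n$ with $n\ge1$. Up to low-rank isomorphisms, [Ti1] leaves three cases.

*(1) $\mathfrak g=\mathfrak{sl}_2(\Delta)$ with $\deg\Delta\ge2$.* Then $R$ is the natural representation or its dual. Their isotypic components are defined over $F$ and totally isotropic, contrary to Corollary 3.4.1.

*(2) $\mathfrak g=\mathfrak{su}(V)$ with $V$ symplectic, or hermitian over $D$.* Only the natural representation has all its nonzero weights among the halves of roots.

*(3) $\mathfrak g$ is $\mathfrak{su}_n$ with $n\ge3$, a quaternionic form of $\mathfrak{so}_{2n}$ with $n\ge4$, or the nonsplit $\mathfrak{so}_7$.* The root space of $\theta$ is a line. So $\mu$ restricts to an anisotropic quadratic form on $W_{\theta/2}$, and $\dim_FW_{\theta/2}\le4$.

The possible $R$ contribute to this dimension as follows: $\binom{n-2}{j-1}$ for $\Lambda^jC^n$; $2$ for a vector representation and for the spin representation of $\mathfrak{so}_7$; and $2^{n-3}$ for a half-spin representation. A non-self-dual $R$ occurs with its dual, and an orthogonal $R$ has even multiplicity.

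So either $\mathfrak gW$ is a multiple of the natural module of $\mathfrak{su}_n$, or it is a form of $R\oplus R$ with $\mathfrak g_C$ acting as $\mathfrak{so}(R)$ or $\mathfrak{spin}_7$. In the second case the commutant is a quaternion algebra. It is a division algebra, since otherwise $\mu$ would have a nontrivial zero in $W_{\theta/2}$. Thus $V=\mathfrak gW$ is skew-hermitian and $U$ is a hermitian line.

In all cases $U$ is anisotropic, because for $e\in V_{\theta/2}$ the moment of $e\otimes u$ vanishes when $(u,u)=0$. ∎

Let $\mathbb P(U)$ be the space of $\mathbb D$-lines in $U$.

**Lemma 6.2.2.** *(i) For each $w'\in(\mathfrak gW)^\perp$, the stabilizer $\mathfrak h_{w'}$ has an open orbit in $\mathbb P(U)$.*

*(ii) If $U$ is quadratic of dimension $4$, the graph in $\mathfrak{so}(U)=D^0\oplus D^0$ of a $\mathbb Q_p$-automorphism of $D^0$ has no open orbit.*

*(iii) If $\dim U\ge2$, an $F$-subalgebra of $\mathfrak u(U)$ with an open orbit contains $\mathfrak{su}(U)$, unless $U$ is quadratic of dimension $4$. In that case it contains one of the two ideals $D^0$.*

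*Proof.* (i) Take $0\ne e\in V_{\theta/2}$. The vectors $e\otimes u+w'$, with $u$ in a fixed $U(U)$-orbit, all have the same moment. Apply Corollary 3.4.1(i).

(ii) The graph has the same dimension as $\mathbb P(U)$. The stabilizer of $u\in U=D$ is the fixed algebra of an automorphism of $D^0$. This is nonzero, because every automorphism of a sum of copies of $\mathfrak{sl}_2(C)$ has the eigenvalue $1$.

(iii) The subalgebra is reductive, since $\mathfrak u(U)$ is anisotropic. For $\mathfrak{so}_2$, $\mathfrak{so}_3$ and $\mathfrak u_2$, the claim follows by comparing dimensions. In $\mathfrak{so}_4$, a subalgebra of dimension at least $3$ containing neither ideal is a graph, and (ii) applies.

For a skew-hermitian plane, the subalgebra has dimension at least $4$. Over $C$ it contains one of the two Galois-conjugate factors, and hence both.

For a skew-hermitian space of dimension $3$, we have $\mathfrak u(U)=\mathfrak{sl}_1(\Delta)$ with $\deg\Delta=4$, and the subalgebra has dimension at least $8$. If proper, it is a form of $\mathfrak{sp}_4$, $\mathfrak{sl}_3$ or $\mathfrak{gl}_3$. The first has no anisotropic form, and the others would give a nontrivial idempotent in $\Delta$. ∎

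**Proposition 6.2.3.** *The space $\mathfrak gW$ is a single $M$, with field $F$. The pair $(\mathfrak h_M,M)$ is a block (B1), or a block (B3) built on (A1) or (A2).*

*Proof.* Proposition 5.1.1 gives $\min(\dim U,\dim V)\le2$. The $F$-span of the image of $\mathfrak h$ is $\mathfrak g\oplus\mathfrak b$ with $\mathfrak b\subset\mathfrak u(U)$. By Lemma 6.2.2 and saturation, there are three possibilities:

- $\mathfrak b=\mathfrak u(U)$;
- $\mathfrak u(U)=D^0$ and $\mathfrak b=Fi$;
- $V=P$, $\dim U=4$ and $\mathfrak b=D^0\oplus Fi$.

The last is (B3) for the arm (A1) on $P\otimes D$. Each of these modules gives a single summand over $C$. ∎

Applied to $(\mathfrak h_M,M)$ itself, this determines that pair whenever $\mathfrak h_M$ has an isotropic ideal.

**6.3.** We turn to the remaining summands.

**Proposition 6.3.1.** *If $\mathfrak h_M$ has no isotropic ideal, then $(\mathfrak h_M,M)$ is one of the following:*

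*(a) $\mathfrak u_1$ acting on $E$;*

*(b) $\mathfrak u(M)\oplus D^0$, with $M$ anisotropic skew-hermitian;*

*(c) $\mathfrak u(M)\oplus Fi$, with $M$ anisotropic skew-hermitian of dimension $2$ or $3$;*

*(d) $\mathfrak q\oplus\mathfrak{so}(U)$ on $P\otimes U$, with $\mathfrak q$ an anisotropic Cartan subalgebra and $U$ anisotropic of dimension $3$ or $4$;*

*(e) a block (B2).*

*Proof.* The invariants of the summand Poisson commute, and all factors have type $A$. Under these two conditions, the classifications [Ka, Theorem 3] and [Kn] say that the summand is, up to automorphisms of the factors, one of
$$C^2,\quad S^3C^2,\quad\Lambda^3C^6,\quad C^2\otimes S^2C^2,\quad C^2\otimes C^2\otimes C^2,\quad C^2\otimes\Lambda^2C^4,$$
or $T(R)$ with $R=C,\ C^n,\ S^2C^n,\ \Lambda^2C^n$ or $C^m\otimes C^n$.

A representation in the first list is defined over $F$, so its Tits algebra is split [Ti2]. Since all the underlying algebras are division algebras, this excludes the first four. For the fifth, each Galois orbit of factors contributes the invariant $\frac12$, so there are two orbits. In the last two cases, therefore, an ideal $D^0$ over $F$ makes $M$ a skew-hermitian space, and we get (b).

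For $T(R)$, the centre generates a quadratic field $E$, and each Galois element nontrivial on $E$ carries $R$ to $R^*$. The ideals have inner type, so a Galois element fixing a factor preserves its representations.

Suppose $R$ is self-dual under the semisimple part. Then $R$ is $C$, $C^2$, or the vector representation of $\mathfrak{so}_3$, $\mathfrak{so}_4$ or $\mathfrak{so}_6$. The first two give (a) and (b). In the other cases the commutant of the semisimple part is a quaternion algebra, and we get (c) or (d) according as it is a division algebra or split.

Otherwise $R=C^n\otimes C^n$ with $n\ge3$, and $\operatorname{Gal}(E/F)$ exchanges the factors. The semisimple part is then $\mathfrak{sl}_1(\Delta)$, with $\Delta$ of degree $n$ over $E$. Choose $\mathcal A$ of degree $2n$ over $F$ with $2\operatorname{inv}\mathcal A=\operatorname{inv}\Delta$. The resulting block (B2) has the same Lie algebra and the same module over $C$, hence over $F$. The invariant symplectic form is unique up to $F^\times$. This is (e). ∎

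**6.4.** It remains to see how the summands fit together. Call a factor *shared* if it acts on more than one summand. By Proposition 6.2.3, shared factors come from anisotropic ideals of $\mathfrak h$.

A factor $\mathfrak s$ cannot act on three summands. Let $b_1,b_2,b_3\in\mathfrak s$ be the corresponding moments and $\kappa$ the Killing form. The invariants $\kappa(b_1,b_2)$ and $\kappa(b_2,b_3)$ have bracket $\pm\kappa(b_2,[b_1,b_3])$. This is nonzero, because the values of each $b_i$ span $\mathfrak s$.

For a reductive algebraic $\mathfrak r$ acting on a symplectic $C$-space $N$, put $\nu(\mathfrak r)=\dim\mathfrak r+\operatorname{rk}\mathfrak r$. Let $\delta_{\mathfrak r}(N)$ be the generic rank of the form on $(\mathfrak rw)^\perp$. It is additive in direct sums of pairs. It vanishes exactly when the pair is coisotropic, that is, when the rational invariants Poisson commute. This last property passes to symplectic submodules.

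**Lemma 6.4.1.** *If a reductive algebraic $\mathfrak a$ commutes with $\mathfrak r$, then for generic $w$*
$$\dim\big(\mathfrak a\cdot\mu_{\mathfrak a}(w)\big)\le\delta_{\mathfrak r}(N)\le\delta_{\mathfrak r\oplus\mathfrak a}(N)+\nu(\mathfrak a).$$
*In particular, $\dim N-\nu(\mathfrak r)\le\delta_{\mathfrak r}(N)$.*

*Proof.* The left side is the rank of the form on $\mathfrak aw\subset(\mathfrak rw)^\perp$.

Next, $\delta_{\mathfrak r}(N)=\dim N-\dim\mathfrak rw-e_{\mathfrak r}$, where $e_{\mathfrak r}=\dim\overline{\mu_{\mathfrak r}(N)}-\dim\mathfrak r\cdot\mu_{\mathfrak r}(w)$. The fibres of the adjoint quotient consist of finitely many orbits, so $e_{\mathfrak r}$ is the dimension of the image of $N$ in that quotient. Adjoining $\mathfrak a$ raises $\dim\mathfrak rw$ by at most $\dim\mathfrak a$, and raises $e_{\mathfrak r}$ by at most $\operatorname{rk}\mathfrak a$. The last assertion is the second inequality for the algebras $0$ and $\mathfrak r$. ∎

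**Lemma 6.4.2.** *If $M_1$ and $M_2$ share a factor $\mathfrak s$ of rank at least $2$, both are of type (b) with dimension $3$, and their factors $\mathfrak{sl}_2$ are distinct. Both have the same field of definition as $\mathfrak s$.*

*Proof.* The factor has inner type $A$. By 6.2 and 6.3, each summand is either $T(C^n\otimes C^n)$, or $C^6\otimes C^{k_i}$ with $\mathfrak s=\mathfrak{so}_6$ and $k_i\in\{2,4\}$. The generic $\mathfrak s$-orbit of its moment has dimension $n^2-n$ in the first case and at least $8$ in the second.

Apply Lemma 6.4.1 with $\mathfrak r$ the sum of the centralizers of $\mathfrak s$ in the two summands. It shows that the two orbit dimensions add up to at most $\nu(\mathfrak s)=n^2+n-2$. This excludes $T(C^n\otimes C^n)$.

The sum is therefore $C^6\otimes C^k$ with $k=k_1+k_2$, acted on by $\mathfrak{so}_6\oplus\mathfrak a$ with $\mathfrak a\subset\mathfrak{sp}_{k_1}\oplus\mathfrak{sp}_{k_2}$. The inequalities $6k-18\le\delta_{\mathfrak{so}_6}\le\nu(\mathfrak a)$ force $k=4$. The moment map to $\mathfrak{sp}_4$ is dominant, so $\delta_{\mathfrak{so}_6}\ge8$ and $\mathfrak a=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

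Finally, a Galois element fixing $\mathfrak s$ cannot exchange the two summands. Otherwise a division algebra of degree $4$ would remain a division algebra over a quadratic extension. ∎

**6.5.** Regard each couple in Lemma 6.4.2 as a single piece, and every other summand as a piece. For a piece $M$, let $n_M$ be the number of shared factors $\mathfrak{sl}_2$ acting on it. Let $\mathfrak r_M$ be the ideal of $\mathfrak h_C$ that acts only on $M$.

By Lemma 6.4.1, $\delta_{\mathfrak r_M}(M)\ge2n_M$. Since each shared $\mathfrak{sl}_2$ acts on two pieces and has $\nu=4$, the same lemma gives $\sum\delta_{\mathfrak r_M}(M)\le\sum2n_M$. Hence $\delta_{\mathfrak r_M}(M)=2n_M$ for every piece, and
$$\dim M\le\nu(\mathfrak r_M)+2n_M.\tag{6.1}$$

For a couple from Lemma 6.4.2 we have $\delta_{\mathfrak r_M}\ge8-4(2-n_M)=4n_M$. So $n_M=0$, and the couple gives a block (B5). Any other piece with $n_M=0$ gives a block or an exceptional block, by 6.2 and 6.3.

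Suppose now that $n_M>0$. A shared factor comes from a quaternionic ideal of $\mathfrak h$, and its Galois stabilizer either fixes or exchanges its two summands. In the first case that ideal maps isomorphically onto an anisotropic ideal of $\mathfrak h_M$. In the second case the quaternion algebra is split by a quadratic extension. Proposition 6.2.3 then gives $M=P\otimes U$, and the image of $\mathfrak h$ in $\mathfrak{sl}(P)$ is an elliptic subalgebra $D_1^0$.

*Case 1: $\mathfrak h_M$ has an unshared isotropic ideal.* This is an ideal of $\mathfrak h$, and the shared ideals lie in $\mathfrak u(U)$. Two of them cannot come from the same ideal of $\mathfrak h$, by Lemma 6.2.2(i) and (ii). So each comes from an ideal acting nontrivially on $M^\perp$.

Choose $w'\in M^\perp$ with nonzero moment for each of these ideals. The projections of $\mathfrak h_{w'}$ to them are abelian. By Lemma 6.2.2, either $U$ is a hermitian line over $D$, or $U$ is quadratic of dimension $4$ with one ideal of $\mathfrak{so}(U)$ shared and the other contained in $\mathfrak h$. Thus $M$ is an arm (A1) or (A2), and only its distinguished $D^0$ is shared.

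*Case 2: $\mathfrak h_M$ has no isotropic ideal.* Inequality (6.1) gives the following bounds.

| summand | $T(S^2C^2)$ | $T(C^2\otimes C^2)$ | $C^2\otimes S^2C^2$ | $C^2\otimes C^2\otimes C^2$ |
|---|---|---|---|---|
| largest $n_M$ | $0$ | $1$ | $1$ | $2$ |

In Proposition 6.3.1 this leaves three possibilities:

- (b) with only $D^0$ shared, which is (A1);
- (b) for a plane with only $\mathfrak u(M)$ shared, which is (A4);
- (d) with $\dim U=4$ and one shared ideal, which is (A3).

*Case 3: $M=P\otimes U$ and $\mathfrak{sl}(P)$ is shared.* We cannot have $\dim U=1$, since $W_C$ has no repeated constituent.

If $\dim U=2$, then $M$ is a skew-hermitian plane over $D_1$, and $\mathfrak{so}(U)$ is an anisotropic Cartan subalgebra of $\mathfrak u(M)$. This is a block (B3) built on (A3) or (A4).

If $\dim U=3$, the table shows that $\mathfrak{so}(U)$ is unshared, and we have an exceptional block.

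If $\dim U=4$, the table shows that one ideal $D^0$ of $\mathfrak{so}(U)$ lies in $\mathfrak h$ and is unshared. So $M$ is an arm (A3). Either it gives a block (B3), or its distinguished $D^0$ is shared.

In every case, either $M$ gives a direct summand of the pair, or $M$ is an arm whose only shared anisotropic ideal is its distinguished $D^0$. In the latter case this ideal acts on exactly one other irreducible submodule of $W$, which is also an arm, and the two form a block (B4). This completes the classification.

If $H$ is multiplicity free, so is its product with an $H$-stable compact open subgroup of the torus of $\mathfrak c$. Theorem 2.4.1(ii) now follows from Proposition 5.2.1.

## 7. Removing part of the centre

**7.1.** Sections 4 to 6 show that a saturated pair is bounded exactly when it is a sum of blocks and exceptional blocks. Together with Corollary 3.4.1, the next proposition therefore proves Theorem 2.4.1(i).

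**Proposition 7.1.1.** *Let $(\mathfrak h^+,W)$ be such a sum, and let $[\mathfrak h^+,\mathfrak h^+]\subset\mathfrak h\subset\mathfrak h^+$. Then $(\mathfrak h,W)$ is bounded if and only if $\mathfrak h+\mathfrak c_0=\mathfrak h^+$.*

*Proof.* For sufficiency, we show that an open subgroup of each superfluous central torus preserves the orbits of a compact open subgroup of $SU(V)$. By 3.1, adjoining it then leaves the multiplicities unchanged.

In case (a) of 2.3, the torus preserves $(v,v)$ and $\alpha^*(v)$, and Lemma 4.2.1 applies. In case (b), $w(U)^\perp$ is never totally isotropic. By compactness of Grassmannians it contains $v\ne0$ with $|(v,v)|\ge c\,\alpha(v)^2$, where $c>0$ is independent of $w$. For a central $z$ near $1$, let $r$ be the quasi-reflection in $v$ with eigenvalue $z^{-\dim V}$. Then $zr$ lies in a fixed compact subgroup of $SU(V)$ and sends $w$ to $zw$.

For necessity, suppose that a nonzero linear form $\ell$ on $\mathfrak h^+$ vanishes on $\mathfrak h+\mathfrak c_0$. It integrates to a homomorphism $\ell:J\to\mathbb Q_p$ on a small compact group $J$ with Lie algebra $\mathfrak h^+$, which we take to be a product over the blocks. Let $Z$ be the centre of $J$.

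The set $Zw$ lies in one fibre of the moment map, and it meets at least $[\ell(Z):\ell(Z)\cap\ell(J_w)]$ orbits of $\ker\ell$. By Corollary 3.4.1(i), it suffices to make $\ell(J_w)$ arbitrarily small. We do this in each block whose centre is not superfluous. In all but one case we find a vector whose infinitesimal stabilizer lies in the derived algebra.

- If the centre contains a Cartan subalgebra $\mathfrak q$ or $Fi$, choose $w$ whose moment in $\mathfrak{sl}(P)$ or $D^0$ does not commute with it.
- In (B4), choose noncommuting moments $b_1,b_2$. The stabilizer then has no component in $D^0$. Here, and in (B3) with $Fi$, it follows that it has no component in $\mathfrak u(M)$ for an arm (A1) of dimension $1$.
- In (B2), an element of $\Delta$ commuting with $w\ne0$ has reduced trace in $F$.
- In (B1) with $U$ a quadratic plane, take $w$ of rank one.
- In (B1) over $E$, suppose that $\dim V=\dim U$, or that $V$ is split of dimension $2\dim U$. Take $w$ invertible, or with Lagrangian image, respectively. Its stabilizer has determinant $1$ on the $E$-space $W$.

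There remains (B1) over $E$ with $\dim U=2$ and $\dim V=3$. Choose $w$ with $ww^*$ regular semisimple. Its stabilizer $T$ is compact and commutes with $ww^*$. Choose an isotropic vector $e$ that is cyclic for $ww^*$. The elements of $T$ preserving the line $eE$ are then scalars, and they act trivially on $W$.

Let $a_n\in U(V)$ go to infinity in a split torus, contracting $e$. If $g\in T$ and $a_nga_n^{-1}\in J$, then the line $geE$ is close to $eE$, uniformly as $n\to\infty$. Hence the determinants on $W$ of the elements of $J_{a_nw}$ tend uniformly to $1$, and $\ell(J_{a_nw})$ shrinks to $0$. ∎
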